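\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Field}{{\mathbb F_2}}
\newcommand{\kk}{\mathbf k}
\newcommand{\bdy}{\partial}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Blg}{\mathcal B}
\newcommand{\Clg}{\mathcal C}
\newcommand{\PMC}{\mathcal Z}
\newcommand{\HD}{\mathcal H}
\newcommand{\Id}{\mathbb I}
\newcommand{\MCG}{\mathit{MCG}}
\newcommand{\CFDAa}{\widehat{\mathit{CFDA}}}
\newcommand{\DTP}{\mathbin{\widetilde\otimes}}
\newcommand{\Der}[1]{\mathcal D^b({}_{#1}\mathsf{Mod})}
\newcommand{\alphas}{{\boldsymbol\alpha}}
\newcommand{\etas}{{\boldsymbol\eta}}
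\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}
\title[Word length and faithfulness]{Word length and the faithfulness of
the bordered Floer mapping class group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lipshitz, Ozsv\'ath and Thurston
that the mapping class group of a surface with boundary acts faithfully
on modules over a bordered Floer algebra. The proof is a parity count on
one Heegaard diagram, and needs no pairing or duality theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Motivated by the question of whether mapping class groups are linear,
Lipshitz, Ozsv\'ath and Thurston showed that the mapping class group of a
surface with boundary acts faithfully on a finitely generated linear
category~\cite{LOT13}. The same group has a much older faithful action,
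on the fundamental groupoid of the surface. In this paper we deduce the
first fact from the second, using the observation that a chain complex of
odd dimension has non-zero homology.

Here is the setting. Let $F$ be a compact, connected, oriented surface
with non-empty boundary, and let $\MCG_0(F)$ be its mapping class group
relative to $\bdy F$. An arc diagram $\PMC$ for $F$, with $n$ arcs,
determines a bordered Floer algebra over $\Field$. Let $\Alg$ be either of
its second to extremal summands, $\Blg(\PMC)$ or $\Clg(\PMC)$. Each
$\phi\in\MCG_0(F)$ has an $\Alg$-bimodule $\CFDAa(\phi)$, and the derived
tensor products
\[
\Phi_\phi=\CFDAa(\phi)\DTP_\Alg(\,\cdot\,)
\]
define an action of $\MCG_0(F)$ on the derived category $\Der{\Alg}$ of
finitely generated, ungraded differential modules. As in~\cite{LOT13}, we
take the construction of this action from~\cite{LOT15,Zar09}.

\begin{theorem}\label{thm:faithful}
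If $\Phi_\phi(\Alg)$ is isomorphic to $\Alg$ in $\Der{\Alg}$, then $\phi$
is the identity. In particular, for every $F$ and every arc diagram $\PMC$
for $F$, the actions of $\MCG_0(F)$ on $\Der{\Blg(\PMC)}$ and on
$\Der{\Clg(\PMC)}$ are faithful.
\end{theorem}

This recovers \cite[Theorems 1 and 2]{LOT13}, and asks only for an
isomorphism of left modules rather than of bimodules. To prove it, we
attach to each module a rank, which equals $n$ for the algebra itself. Let
$\|\phi\|$ be the total word length of the images under $\phi$ of the $n$
free generators of the fundamental groupoid. Over $\Blg(\PMC)$ we show
that
\begin{equation}\label{eq:outline}
\rk\CFDAa(\phi)\ \geq\ \|\phi\|\ >\ n\qquad\text{if }\phi\neq\Id.
\end{equation}

The proof in~\cite{LOT13}, which was inspired by Khovanov and
Seidel~\cite{KS02}, also detects $\phi$ by a rank. It introduces a second
algebra and an auxiliary $A_\infty$-bimodule $M(\phi)$. The pairing theorem
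and the duality of~\cite{LOT11} show that $\Mor(M(\Id),\,\cdot\,)$ is an
equivalence carrying $M(\phi)$ to $\CFDAa(\phi)$. Isotopy invariance of
Floer homology and the bigon criterion then express $H_*(M(\phi))$ in terms
of geometric intersection numbers, from which the identity is recognized.
Siegel~\cite{Sie11} replaced the analysis behind this approach by the
combinatorics of polygons. For related results on Fukaya categories and
gentle algebras, see~\cite{AB19,Opp25}.

We shorten this route in two places. First, we read the rank directly from
the diagram defining $\CFDAa(\phi)$, half of which carries none of the
relevant domains. This removes the second algebra, the auxiliary bimodule,
and the pairing and duality theorems. Second, we split the resulting
complex in the universal cover and use only the parities of the summands.
So we never determine a differential or an intersection number. Apart from
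the definition of $\CFDAa$, the one theorem we quote is the classical
faithfulness of the action on the fundamental groupoid. It takes the place
of the isotopy argument with arcs and disks that ends the proof
in~\cite{LOT13}.

Both devices have precedents. Honda, Kazez and Mati\'c~\cite{HKM09} use the
untwisted half of a doubled surface to force holomorphic curves to be
constant. Splitting intersection points into homotopy classes and keeping
the classes of non-zero index is the basic idea of Nielsen theory. Our
parities are coefficients of Fox derivatives, whose abelianizations
compute the Euler characteristic of sutured Floer homology~\cite{FJR11};
see~\cite{MR26} for the decategorification of the bordered-sutured theory.

Section~\ref{sec:algebras} fixes notation for surfaces and algebras.
Section~\ref{sec:bimodules} extracts from $\CFDAa(\phi)$ the complex which
computes its rank. Section~\ref{sec:faithful} proves the
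inequalities~\eqref{eq:outline} and Theorem~\ref{thm:faithful}, and
Section~\ref{sec:further} discusses the other summands of the algebra.

\section{The algebras}\label{sec:algebras}

In this section we recall arc diagrams and define the rank of a module. We
assume that $F$ is not a disk, since the disk has trivial mapping class
group.

\subsection{Arc diagrams}
Suppose $F$ has $b$ boundary circles. In the $r$-th circle choose disjoint
closed intervals $Z_r$ and $W_r$; these are the arcs $S_r^+$ and $S_r^-$
of~\cite{LOT13}, slightly shrunk. Write $Z=\bigcup Z_r$ and
$W=\bigcup W_r$, and call the components of $\bdy F\setminus(Z\cup W)$
\emph{gaps}. An \emph{arc diagram} $\PMC$ for $F$ is given by disjoint,
properly embedded arcs $\alpha_1,\dots,\alpha_n$, with ends in the interior
of $Z$, which cut $F$ into disks $D_1,\dots,D_b$ with
$W_r\subset\bdy D_r$.

In each $D_r$, join the midpoints of the $\alpha$-sides to $W_r$ by
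disjoint arcs. These fit together into the \emph{dual arcs}
$\eta_1,\dots,\eta_n$. Put $\alphas=\bigcup\alpha_i$ and
$\etas=\bigcup\eta_i$. Then $\eta_i$ meets $\alphas$ only at the midpoint
$p_i$ of $\alpha_i$, and $F$ is a regular neighborhood of $W\cup\etas$.
Since each $\alpha$-side of $D_r$ is flanked by two pieces of $Z$,
\begin{equation}\label{eq:regions}
\text{every component of }F\setminus(\alphas\cup\etas)\text{ meets }Z.
\end{equation}
It follows that every component of $F\setminus\etas$ contains a gap. So
does every component of $F\setminus\alphas$.

\subsection{The algebras
\texorpdfstring{$\Blg(\PMC)$ and $\Clg(\PMC)$}{B(Z) and C(Z)}}
The algebra $\Blg(\PMC)$ is spanned by one idempotent for each $\alpha_i$
and by the \emph{chords}, the non-trivial intervals in $Z$ with ends on
$\alphas$. Chords multiply by concatenation. This is the weight $1$ part of
the strands algebra of $\PMC$, and $\Clg(\PMC)$ is the weight $n-1$ part.

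All we need is that either algebra splits as $\Alg=\kk\oplus\Alg_+$. Here
$\kk\cong(\Field)^n$ is spanned by the basic idempotents, and $\Alg_+$ is
the differential ideal spanned by the other strand diagrams. Regard $\kk$
as the module $\Alg/\Alg_+$, and define the \emph{rank} of a left
differential module $N$ to be
\[
\rk N=\dim_\Field H_*(\kk\DTP_\Alg N).
\]
This depends only on the isomorphism class of $N$ in the derived category,
and $\rk\Alg=n$.

\section{The bimodules}\label{sec:bimodules}

The bimodule $\CFDAa(\phi)$ is defined from any provincially admissible
Heegaard diagram for the mapping cylinder of $\phi$. We use the standard
one (compare \cite[Section 5]{LOT15}), in the bordered-sutured form
of~\cite{Zar09}, which allows any number of boundary circles.

\subsection{Diagrams for mapping classes}
Glue two oppositely oriented copies $F_L$ and $F_R$ of $F$ along $W$, to
get a surface $\Sigma$. Its boundary contains two copies $Z_L$ and $Z_R$ of
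$Z$. Let $\psi$ and $\phi$ be diffeomorphisms of $F$ which are the identity
near $\bdy F$ and carry $\etas$ to arcs transverse to $\alphas$. The diagram
$\HD(\psi,\phi)$ consists of $\Sigma$, a copy of $\alphas$ in each half, and
the circles
\[
\beta_i=\psi(\eta_i)\cup\phi(\eta_i),\qquad
\psi(\eta_i)\subset F_L,\quad \phi(\eta_i)\subset F_R.
\]

This diagram represents the mapping cylinder of $\phi\psi^{-1}$. Indeed,
view $\Sigma$ as the subset $(\{0,1\}\times F)\cup([0,1]\times W)$ of
$[0,1]\times F$. If $\psi=\phi=\Id$, then $\beta_i$ bounds the disk
$[0,1]\times\eta_i$, and $[0,1]\times F$ is a regular neighborhood of the
union of $\Sigma$ and these disks. In general, applying $\psi^{-1}$ to
$F_L$ and $\phi^{-1}$ to $F_R$ restores these $\beta$-circles and changes
the parametrizations of the two ends to $\psi^{-1}$ and $\phi^{-1}$.

A \emph{domain} is an integer combination of the regions into which the
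curves cut $\Sigma$. It is \emph{provincial} if it vanishes along
$\bdy\Sigma$. It is \emph{periodic} if its multiplicity jumps by a constant
amount across each $\alpha$-arc and each $\beta$-circle.

\begin{lemma}\label{lem:admissible}
A periodic domain $P$ which vanishes along $\bdy\Sigma\setminus Z_L$ is
zero. In particular, $\HD(\psi,\phi)$ is provincially admissible.
\end{lemma}
\begin{proof}
There is no jump across an $\alpha$-arc in $F_R$, since $P$ vanishes near
its ends. So $P$ is constant on each component of
$F_R\setminus\phi(\etas)$. Each of these contains a gap, so $P=0$ on $F_R$.
Hence there is no jump across any $\beta_i$, and $P$ is constant on each
component of $F_L\setminus\alphas$. These also contain gaps.
\end{proof}

\subsection{The underlying left module}
We will not use the right action on $\CFDAa$. About the left module we need
only the following parts of its construction; see \cite[Chapter 5]{LOT18},
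\cite[Section 6]{LOT15} and \cite[Sections 5 and 8]{Zar09}.
\begin{enumerate}
\item[(a)] A \emph{generator} $\x$ is a set of $n$ intersection points, one
on each $\beta$-circle and at most one on each $\alpha$-arc. The module is
$\Alg\otimes_\kk X$. The space $X$ is spanned by the generators with exactly
one point in $F_R$ if $\Alg=\Blg(\PMC)$, and by those with exactly one
point in $F_L$ if $\Alg=\Clg(\PMC)$.
\item[(b)] Each term $a\otimes\y$ of $\bdy\x$ comes from a holomorphic curve
$S\to\Sigma\times[0,1]\times\RR$. The domain of this curve is non-zero and
non-negative, and vanishes along $\bdy\Sigma\setminus Z_L$. If the domain
is not provincial then $a\in\Alg_+$.
\item[(c)] If the domain is provincial, then $S\to[0,1]\times\RR$ is an
$n$-fold branched cover. The ends of $S$ over $-\infty$ converge in $\Sigma$
to the $n$ points of $\x$, and those over $+\infty$ to the points of $\y$.
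The boundary over $\{1\}\times\RR$ maps to the $\alpha$-arcs, and the
boundary over $\{0\}\times\RR$ to the $\beta$-circles. By positivity of
intersections with the fibers over $\Sigma$, each component of $S$ maps
either to a point of $\Sigma$ or into the closed support of the domain.
\end{enumerate}

There is no cycle of generators each appearing in the differential of the
one before, since the corresponding domains would add up to a non-zero
periodic domain forbidden by Lemma~\ref{lem:admissible}. So
$\Alg\otimes_\kk X$ is an iterated mapping cone of direct summands of
$\Alg$, and its derived tensor product with $\kk$ is the ordinary one.
Therefore
\begin{equation}\label{eq:rank}
\rk(\Alg\otimes_\kk X)=\dim_\Field H_*(X,\bdy_0),
\end{equation}
where $\bdy_0$ is the part of $\bdy$ coming from provincial domains.

\subsection{Reduction to one half of the diagram}
To compute $\CFDAa(\phi)$ over $\Blg(\PMC)$, we place all of the twisting on
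the right.

\begin{lemma}\label{lem:strip}
For $\Alg=\Blg(\PMC)$ and the diagram $\HD(\Id,\phi)$, the space $X$ has
basis $\alphas\cap\phi(\etas)\subset F$. If $y$ appears in $\bdy_0x$, then
$x$ and $y$ are joined by a path in $\alphas$ and a path in $\phi(\etas)$
which are homotopic in $F$ relative to their ends. The same holds for
$\Alg=\Clg(\PMC)$ and the diagram $\HD(\phi^{-1},\Id)$, with
$\phi^{-1}(\etas)$ in place of $\phi(\etas)$.
\end{lemma}
\begin{proof}
The only intersection point on $\beta_l$ in $F_L$ is $p_l$. So a generator
consists of an arbitrary point $x\in\alphas\cap\phi(\eta_i)$ in $F_R$, for
some $i$, together with the points $p_l\in F_L$ for $l\neq i$.

By~\eqref{eq:regions}, every region which meets $F_L$ reaches $\bdy\Sigma$.
So provincial domains are supported in $F_R$. Take a curve responsible for
the term $y$ in $\bdy_0x$, and let $S_0$ be the component whose ends over
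$-\infty$ include the one at $x$. By (c), $S_0$ maps into $F_R$. As no $p_l$
lies in $F_R$, the component $S_0$ has only one end over $-\infty$. Hence it
has degree one over $[0,1]\times\RR$ and is itself a strip. Its other end
lies in $F_R$, so it is at $y$. The two edges of this strip are the required
paths.

For $\Clg(\PMC)$, exchange the roles of $F_L$ and $F_R$.
\end{proof}

\section{Faithfulness of the action}\label{sec:faithful}

To compare ranks with word lengths, let $\Pi$ be the fundamental groupoid
of $F$, with the intervals $W_1,\dots,W_b$ serving as basepoints. Since $F$
deformation retracts to $W\cup\etas$, the groupoid $\Pi$ is free on
$\eta_1,\dots,\eta_n$, oriented arbitrarily. A path transverse to $\alphas$
spells a word for its class, with one \emph{letter} $\eta_j^{\pm1}$ for each
crossing of $\alpha_j$. Write $|\gamma|$ for the length of the reduced word
of $\gamma\in\Pi$, and set
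\[
\|\phi\|=\sum_{i=1}^n|\phi(\eta_i)|.
\]

\begin{theorem}\label{thm:rank}
Over $\Blg(\PMC)$ we have $\rk\CFDAa(\phi)\geq\|\phi\|$. Over $\Clg(\PMC)$
we have $\rk\CFDAa(\phi)\geq\|\phi^{-1}\|$.\footnote{The opposite convention
for mapping cylinders exchanges $\phi$ and $\phi^{-1}$ here, which does not
affect Theorem~\ref{thm:faithful}.}
\end{theorem}
\begin{proof}
We treat $\Blg(\PMC)$; for $\Clg(\PMC)$, replace $\phi$ by $\phi^{-1}$
below. The lifts of the $\alpha$-arcs cut the universal cover of $F$ into
disks. The graph with a vertex for each disk and an edge for each lifted
arc is a tree $T$, and reduced words correspond to geodesics in $T$.

Fix a lift $\gamma_i$ of each $\phi(\eta_i)$. The points of
$\alphas\cap\phi(\eta_i)$ correspond to the crossings of $\gamma_i$ with
lifted $\alpha$-arcs. For such an arc $e$, let $X_{i,e}\subset X$ be the
span of $\gamma_i\cap e$. Homotopic paths lift to paths with the same
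endpoints, so by Lemma~\ref{lem:strip}
\[
(X,\bdy_0)=\bigoplus_{i,e}X_{i,e}
\]
as chain complexes.

Now $\gamma_i$ traces a walk in $T$ between two vertices at distance
$|\phi(\eta_i)|$. It traverses each edge $e$ of the geodesic between them an
odd number of times. For each of these $|\phi(\eta_i)|$ edges, $X_{i,e}$ has
odd dimension, and so has non-zero homology. Sum over $i$ and
apply~\eqref{eq:rank}.
\end{proof}

It remains to see that $\|\phi\|$ detects the identity. We use the
injectivity half of the Dehn--Nielsen theorem: \emph{on a compact,
connected, oriented surface with non-empty boundary and a basepoint on each
boundary circle, a mapping class relative to the boundary which fixes the
homotopy class of every path between basepoints is trivial}. This is
\cite[Theorem 3.1.1]{KK11}. It follows from the fact that homotopic arcs are
isotopic \cite[Theorem 3.1]{Eps66} and the Alexander method
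\cite[Proposition 2.8]{FM12}.

\begin{lemma}\label{lem:length}
If $\|\phi\|\leq n$ then $\phi$ is the identity.
\end{lemma}
\begin{proof}
Since $\phi$ acts on $\Pi$ by an automorphism, each $|\phi(\eta_i)|$ is at
least $1$. So the hypothesis says that $\phi$ takes letters to letters.

Let $w_r$ be the word spelled by the $r$-th boundary circle, starting from
$W_r$. This word is reduced. Otherwise some interval in $Z$ between
consecutive points of $\bdy\alphas$ would leave an arc $\alpha_j$ and return
to it on the same side. That interval and that side would then form the
whole boundary of one of the disks $D_s$, contradicting
$W_s\subset\bdy D_s$.

Because $\phi$ fixes $\bdy F$, applying it to $w_r$ letter by letter gives a
word of the same length for the same element of $\Pi$. As $w_r$ is reduced,
the two words coincide, so $\phi$ fixes each letter of $w_r$. Every
$\alpha_j$ ends on $\bdy F$, so $\eta_j$ or its inverse occurs in some
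$w_r$. Thus $\phi$ acts trivially on $\Pi$, and is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
The object $\Phi_\phi(\Alg)$ is isomorphic to the left module underlying
$\CFDAa(\phi)$. If it is isomorphic to $\Alg$, its rank is $n$. By
Theorem~\ref{thm:rank}, either $\|\phi\|\leq n$ or $\|\phi^{-1}\|\leq n$. By
Lemma~\ref{lem:length}, $\phi$ is the identity.
\end{proof}

\begin{remark}
The action on right modules is faithful for the same reason. It takes $\kk$
to $\kk\DTP_\Alg\CFDAa(\phi)$, whose homology has dimension greater than
$n=\dim\kk$ unless $\phi$ is the identity.
\end{remark}

\begin{example}
For the torus with one boundary circle, $n=2$ and the boundary word is
$w=\eta_1\eta_2\eta_1^{-1}\eta_2^{-1}$. The Dehn twist
$\eta_1\mapsto\eta_1\eta_2$, $\eta_2\mapsto\eta_2$ has $\|\phi\|=3$. The
Dehn twist about the boundary acts trivially on $H_1(F)$, but conjugates
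$\Pi$ by $w$. Since $|w\eta_1w^{-1}|=9$ and $|w\eta_2w^{-1}|=7$, its bimodule
has rank at least $16$.
\end{example}

\section{Further questions}\label{sec:further}

Lipshitz, Ozsv\'ath and Thurston ask whether the actions on the summands of
weight $k$, for $1<k<n-1$, are also faithful \cite[Section 6]{LOT13}. Our
argument does not answer this. Provincial domains in $\HD(\Id,\phi)$ are
still confined to $F_R$, but the curves there can have degree up to $k$ over
the strip, and need not lift to the universal cover. In weight $1$, the
parities of the complexes $X_{i,e}$ are the coefficients of the Fox Jacobian
$(\bdy\phi(\eta_i)/\bdy\eta_j)$ modulo $2$. It would be interesting to have
an equally elementary lower bound in weight $k$, in terms of the $k\times k$
submatrices of this non-commutative matrix.

\end{document}
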